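\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Symmetric Hamiltonian systems and the index of a vector field]{Periodic solutions of symmetric Hamiltonian systems via the index of a vector field}
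\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strzelecki's Lyapunov-type theorem on connected families of periodic solutions of $\dot z=J\nabla H(z)$ near a possibly degenerate orbit of equilibria. The proof uses the implicit function theorem and the Poincar\'e--Hopf index of one vector field. It needs no equivariant invariant and no assumption on the isotropy group.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\in C^2(\bR^{2N},\bR)$ and let $J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$. We study small periodic solutions of
\begin{equation}\label{HS}\tag{HS}
\dot z(t)=J\nabla H(z(t)).
\end{equation}

Lyapunov's center theorem \cite{L} gives a family of such solutions near a non-degenerate, non-resonant equilibrium. Weinstein \cite{W} and Moser \cite{M} allowed resonances under a definiteness condition. Alexander and Yorke \cite{AY} and Chow, Mallet-Paret and Yorke \cite{CMY} obtained connected branches by topological methods. Degenerate equilibria were treated by Szulkin \cite{Sz} and by Dancer and Rybicki \cite{DR}.

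Assume now that $H$ is invariant under a unitary action of a compact Lie group $\Gamma$. The equilibria then come in orbits $\Gamma(z_0)$ and need not be isolated. P\'erez-Chavela, Rybicki and Strzelecki \cite{PRS} proved a center theorem for Newtonian systems in this situation, and \cite{KPR} treats Newtonian systems with nontrivial isotropy. For general Hamiltonian systems the theorem is due to Strzelecki \cite[Theorem 4.1]{S}. His proof combines the equivariant Conley index in Hilbert spaces, the Euler ring of $\Gamma\times S^1$, a comparison theorem for admissible pairs of groups, an equivariant splitting lemma and the equivariant gradient degree. Later work on related problems, such as \cite{GKS,GRS,Gh}, also relies on equivariant degrees.

We show that none of these tools is needed. The result is the following (see Theorem \ref{T:main} for the precise form).

\begin{Theorem}
Let $\Gamma(z_0)$ be an isolated orbit of critical points of $H$, and assume that the restriction of $H$ to the normal space of the orbit has a gradient of nonzero local degree at $z_0$. Let $i\beta$, $\beta>0$, be an eigenvalue of $J\nabla^2H(z_0)$ such that no $ik\beta$ with $k\ge2$ is an eigenvalue. If the number of positive eigenvalues of $iJ+\lambda\nabla^2H(z_0)$ jumps at $\lambda=1/\beta$, then a connected family of non-stationary periodic solutions of \eqref{HS} emanates from $z_0$, with minimal periods tending to $2\pi/\beta$.
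\end{Theorem}

The idea is to use the amplitude of the first harmonic as the continuation parameter, and to count its direction in $\bC P^{2N-1}$ and the period among the unknowns. Conservation of energy and momentum disposes of the surplus equations. What remains is a family of ordinary vector fields on a manifold. At amplitude zero their index is the local degree times the jump.

The ingredients have a history. Dividing a reduced equation by the amplitude is classical, see \cite{CR}. Projective space was used in Hopf bifurcation by Ize \cite{I}, through obstruction theory, and by Field and Swift \cite{FS}, who find limit cycles as zeros of a vector field on it. These two papers are the closest in method. The use of the normal space to the orbit comes from \cite{PRS,S}. Our contribution is to combine these ideas at a degenerate orbit, where they reduce the topology to a computation with diagonal matrices.

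The paper is organized as follows. Section \ref{S:prel} contains three elementary lemmas, Section \ref{S:red} the reduction to finite dimensions, and Section \ref{S:main} the main theorem, whose proof ends there. The method of \cite{S} also yields a global alternative and a version with resonances. Neither is part of the main theorem, but for completeness we recover both in Sections \ref{S:glob} and \ref{S:cor}, using the ordinary fixed point index.

\section{Preliminaries}\label{S:prel}

Throughout, $H$ is $\Gamma$-invariant and $z_0$ is a critical point whose orbit is isolated in $(\nabla H)^{-1}(0)$. We put $A=\nabla^2H(z_0)$. The numbers of positive and negative eigenvalues of a symmetric or Hermitian matrix, with multiplicity, are denoted by $m^+$ and $m^-$. The real scalar product is written as a dot, and the Hermitian product on $\bC^n$ as $\langle\cdot,\cdot\rangle$.

\subsection{The normal space to the orbit}

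The group $\Gamma$ acts by orthogonal matrices commuting with $J$. Let $\fg$ be the Lie algebra of this matrix group. Every $\xi\in\fg$ is skew-symmetric, commutes with $J$ and satisfies $\nabla H(z)\cdot\xi z=0$. Let $P$ be the orthogonal projection onto $\bW=(\fg z_0)^\perp=T_{z_0}^\perp\Gamma(z_0)$. For $x\in\bW$ put $h(x)=H(z_0+x)$, so that $\nabla h(x)=P\nabla H(z_0+x)$.

\begin{Lemma}\label{L:slice}
For all sufficiently small $x\in\bW$:
\begin{enumerate}
\item if $Pa=0$ and $a\cdot\xi(z_0+x)=0$ for all $\xi\in\fg$, then $a=0$;
\item if $\nabla h(x)=0$, then $x=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $Pa=0$, then $a=\xi z_0$ for some $\xi\in\fg$ with $\|\xi\|\le C|a|$, where $C$ depends only on $z_0$. Hence $|a|^2=-a\cdot\xi x\le C|x||a|^2$, which gives (1) for $|x|<1/C$.

If $\nabla h(x)=0$, then (1) applied to $a=\nabla H(z_0+x)$ shows that $z_0+x$ is a critical point of $H$. So it lies on the submanifold $\Gamma(z_0)$, which near $z_0$ meets its normal space $z_0+\bW$ only at $z_0$.
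\end{proof}

\subsection{The index of a vector field}

Let $X$ be a continuous tangent vector field on an open subset $U$ of a smooth manifold, with a compact set of zeros. Its Poincar\'e--Hopf index $\ind(X,U)$ is an integer, see \cite{FPS}. In a chart it is the Brouwer degree. It is additive over disjoint open sets containing all the zeros, multiplicative for product fields, and invariant under homotopies with a compact set of zeros. These properties imply the generalized homotopy invariance: if $Z'$ is a compact, relatively open subset of the zero set of a homotopy $(X_r)$, then the index of $X_r$ near the slice $Z'_r$ does not depend on $r$.

We use two facts of general topology \cite[Chapter V]{N}.
\begin{itemize}
\item \emph{Separation.} If no connected subset of a compact metric space meets both of two given closed sets, then the space splits into two disjoint compact parts, one containing each of them.
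\item \emph{Boundary bumping.} If $E$ is a nonempty proper subset of a compact connected metric space, then the closure of each component of $E$ meets the boundary of $E$.
\end{itemize}
The next lemma is the Leray--Schauder continuation principle.

\begin{Lemma}\label{L:cont}
Let $\overline U$ be compact and let $X_r$, $0\le r\le\delta$, be a homotopy of vector fields on $\overline U$ without zeros on $\partial U$. If $\ind(X_0,U)\ne0$, then there is a connected set $K\subset\{(p,r):X_r(p)=0\}$ whose projection to the $r$-axis is $(0,\delta]$.
\end{Lemma}

\begin{proof}
Some component $Z$ of the zero set meets both $\{r=0\}$ and $\{r=\delta\}$. Otherwise separation gives a compact, relatively open set of zeros that contains all those with $r=0$ and none with $r=\delta$, and then $\ind(X_0,U)=0$. Let $K$ be a component of $Z\cap\{r>0\}$ meeting $\{r=\delta\}$. By boundary bumping, $\overline K$ meets $\{r=0\}$.
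\end{proof}

\subsection{Hermitian matrices and projective space}

Let $\Sigma$ be the unit sphere of $\bC^n$ and $\bP=\Sigma/S^1=\bC P^{n-1}$. The differential of $\Sigma\to\bP$ identifies the complex orthogonal complement of $v\in\Sigma$ with $T_{[v]}\bP$. Suppose that a continuous map $c:\Sigma\times[\lambda_-,\lambda_+]\to\bC^n$ satisfies
\begin{equation}\label{E:c}
c(e^{i\theta}v,\lambda)=e^{i\theta}c(v,\lambda),\qquad \langle c(v,\lambda),v\rangle\in\bR .
\end{equation}
Then
\[
\widehat c\,([v],\lambda)=\big(c-\langle c,v\rangle v,\ \langle c,v\rangle\big)\in T_{[v]}\bP\times\bR
\]
is a well-defined vector field on $\bP\times[\lambda_-,\lambda_+]$. It vanishes exactly where $c$ does.

\begin{Lemma}\label{L:index}
Let $M(\lambda)$ be an affine path of Hermitian matrices, invertible at $\lambda_\pm$, and let $c(v,\lambda)=M(\lambda)v$. Then
\[
\ind\big(\widehat c,\ \bP\times(\lambda_-,\lambda_+)\big)=m^+(M(\lambda_+))-m^+(M(\lambda_-)).
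\]
\end{Lemma}

\begin{proof}
Denote the right-hand side by $\kappa$. Invertible Hermitian matrices with a given $m^+$ form a path-connected set, by the spectral theorem and the connectedness of $U(n)$. Moving the endpoints $M(\lambda_\pm)$ within these sets and interpolating affinely creates no zeros at $\lambda_\pm$, so it preserves the index.

We may therefore assume that $M=\operatorname{diag}(d_1,\dots,d_n)$, where
\[
d_j(\lambda)=\sgn(\kappa)(\lambda-\mu_j)\quad\text{for }1\le j\le|\kappa|,
\]
the points $\mu_j\in(\lambda_-,\lambda_+)$ are distinct, and the other entries are constants $\pm1$. The zeros of $\widehat c$ are then the $|\kappa|$ points $([e_j],\mu_j)$. In the chart $y_l=v_l/v_j$, $l\ne j$, the field is
\[
\Big(\big((d_l-d_j)y_l\big)_{l\ne j},\ \ \frac{d_j+\sum_{l\ne j}d_l|y_l|^2}{1+|y|^2}\Big).
\]
Since the $y_l$ are complex, its real Jacobian determinant at $(0,\mu_j)$ is $\sgn(\kappa)\prod_{l\ne j}d_l(\mu_j)^2$. So each zero contributes $\sgn(\kappa)$.
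\end{proof}

\section{Finite-dimensional formulation for Hamiltonian systems}\label{S:red}

Let $S^1=\bR/2\pi\mathbb Z$ and $\bE=H^1(S^1,\bR^{2N})$. As $\bE$ embeds in the continuous functions, the map
\[
F:\bE\times(0,\infty)\to L^2(S^1,\bR^{2N}),\qquad F(z,\lambda)=J\dot z+\lambda\nabla H(z),
\]
is of class $C^1$. It commutes with time shifts. We have $F(z,\lambda)=0$ if and only if $t\mapsto z(t/\lambda)$ is a $2\pi\lambda$-periodic solution of \eqref{HS}.

For every $(z,\lambda)$ and every $\xi\in\fg$,
\begin{equation}\label{E:cons}
\int_0^{2\pi}F(z,\lambda)\cdot\dot z\,dt=0,\qquad \int_0^{2\pi}F(z,\lambda)\cdot\xi z\,dt=0 .
\end{equation}
Indeed, $J\xi$ is symmetric, and the integrands are the time derivatives of $\lambda H(z)$ and $-\frac12z\cdot J\xi z$.

At a constant loop $y$ the derivative $D_zF$ preserves each Fourier mode $\{\re(ue^{ikt}):u\in\bC^{2N}\}$, and acts on $u$ by the Hermitian matrix $ikJ+\lambda\nabla^2H(y)$. Put
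\[
M_k(\lambda)=ikJ+\lambda A .
\]
Since $JM_k(\lambda)=\lambda JA-ik$, this matrix is singular if and only if $ik/\lambda\in\sigma(JA)$. The set $\Lambda$ of all $\lambda>0$ for which this happens for some $k\ge1$ is closed and discrete. In the coordinates $u=p-iq$ the real form of $-M_1(\lambda)$ is the matrix used in \cite{S},
\begin{equation}\label{E:T}
T_{1,\lambda}(A)=\begin{bmatrix}-\lambda A&-J\\ J&-\lambda A\end{bmatrix},
\qquad\text{so}\qquad m^-(T_{1,\lambda}(A))=2m^+(M_1(\lambda)).
\end{equation}

Let $Q$ be the orthogonal projection onto the modes $k\ge2$.

\begin{Lemma}\label{L:red}
Assume that $M_k(\lambda_0)$ is invertible for all $k\ge2$. On a neighborhood $\cO$ of $(z_0,0,\lambda_0)$ in $\bR^{2N}\times\bC^{2N}\times\bR$ there are $C^1$ maps $w,a,b$ of $(y,u,\lambda)$, with values in $Q\bE$, $\bR^{2N}$, $\bC^{2N}$, such that
\begin{equation}\label{E:z}
z=y+\re(ue^{it})+w\qquad\text{satisfies}\qquad F(z,\lambda)=a+\re(be^{it}).
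\end{equation}
Moreover:
\begin{enumerate}
\item at $u=0$ we have $w=0$, $a=\lambda\nabla H(y)$, $b=0$ and $D_ub=iJ+\lambda\nabla^2H(y)$;
\item replacing $u$ by $e^{i\theta}u$ leaves $a$ unchanged and multiplies $b$ by $e^{i\theta}$;
\item $\langle b,u\rangle$ is real;
\item if $b=0$, then $a\cdot\xi y=0$ for all $\xi\in\fg$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $iJ$ is unitary, $\|M_k(\lambda_0)^{-1}\|\le C/k$ for $k\ge2$. So $D_zF(z_0,\lambda_0)$ maps $Q\bE$ isomorphically onto $QL^2$. By the implicit function theorem, for $(y,u,\lambda)$ in a product of small balls $\cO$ the equation
\[
QF\big(y+\re(ue^{it})+w,\lambda\big)=0
\]
has a unique solution $w$ in a small ball of $Q\bE$, and $w$ is $C^1$. Define $a$ and $b$ by \eqref{E:z}.

Uniqueness shows that $w=0$ for $u=0$ and that $w$ commutes with time shifts. This gives (2) and the first three claims of (1). The last claim of (1) holds because $D_zF(y,\lambda)$ preserves the modes, so $D_uw$ does not contribute to the first one. Finally, the first integral in \eqref{E:cons} equals $\pi\re\langle b,iu\rangle$, and for $b=0$ the second equals $2\pi\,a\cdot\xi y$. This gives (3) and (4).
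\end{proof}

\section{Main result}\label{S:main}

We keep the assumptions of \cite{S} and their numbering.
\begin{enumerate}
\item[\textbf{(A1)}] $H\in C^2(\bR^{2N},\bR)$ is $\Gamma$-invariant.
\item[\textbf{(A2)}] $\nabla H(z_0)=0$ and $\Gamma_{z_0}=\{e\}$.
\item[\textbf{(A3)}] $\Gamma(z_0)$ is isolated among the critical points of $H$.
\item[\textbf{(A4)}] The nonzero imaginary eigenvalues of $JA$ are $\pm i\beta_1,\dots,\pm i\beta_m$, where $m\ge1$ and $\beta_1>\dots>\beta_m>0$.
\item[\textbf{(A5)}] The Brouwer degree $d$ of $\nabla h$ on small balls about $0\in\bW$ is nonzero.
\item[\textbf{(A6)}] $\beta_j/\beta_{j_0}\notin\bN$ for $j\ne j_0$.
\item[\textbf{(A7)}] $m^-(T_{1,\lambda}(A))$ takes different values on the two sides of $\lambda_0=1/\beta_{j_0}$.
\end{enumerate}

\begin{Theorem}\label{T:main}
Assume \textbf{(A1)--(A7)}. Then a connected family of non-stationary periodic solutions of \eqref{HS} emanates from $z_0$, with minimal periods tending to $2\pi/\beta_{j_0}$. Precisely, there is a connected set $\cF\subset\bE\times(0,\infty)$ such that:
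\begin{enumerate}
\item for $(z,\lambda)\in\cF$, the function $t\mapsto z(t/\lambda)$ is a non-stationary solution of \eqref{HS} with minimal period $2\pi\lambda$;
\item $(z_0,\lambda_0)\in\overline{\cF}$, and $\lambda\to\lambda_0$ whenever $(z,\lambda)\in\cF$ and $\|z-z_0\|_\infty\to0$.
\end{enumerate}
The condition $\Gamma_{z_0}=\{e\}$ can be omitted.
\end{Theorem}

\begin{proof}
By \textbf{(A6)} the matrices $M_k(\lambda_0)$, $k\ge2$, are invertible, so Lemma \ref{L:red} applies. Choose an open ball $B\subset\bW$ about $0$, numbers $0<\lambda_-<\lambda_0<\lambda_+$ and $\delta>0$ such that Lemma \ref{L:slice} holds on $\overline B$, $[\lambda_-,\lambda_+]\cap\Lambda=\{\lambda_0\}$, and
\[
(z_0+\overline B)\times\{|u|\le\delta\}\times[\lambda_-,\lambda_+]\subset\cO .
\]
By \textbf{(A7)} and \eqref{E:T},
\[
\kappa=m^+(M_1(\lambda_+))-m^+(M_1(\lambda_-))\ne0 .
\]

\emph{Step 1. The vector fields.} Write $y=z_0+x$ and $u=rv$, where $x\in\overline B$, $|v|=1$ and $0\le r\le\delta$. The map
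\[
c_r(x,v,\lambda)=\int_0^1D_ub(z_0+x,srv,\lambda)v\,ds
\]
is continuous in all variables, including $r$. It equals $b(z_0+x,rv,\lambda)/r$ for $r>0$, and $(iJ+\lambda\nabla^2H(z_0+x))v$ for $r=0$. By Lemma \ref{L:red}(2),(3) it satisfies \eqref{E:c} for each $x$ and $r$. Hence
\[
X_r(x,[v],\lambda)=\big(\lambda^{-1}Pa(z_0+x,rv,\lambda),\ \widehat c_r(x,[v],\lambda)\big)
\]
is a homotopy of vector fields on the closure of
\[
U=B\times\bC P^{2N-1}\times(\lambda_-,\lambda_+).
\]

At a zero of $X_r$ with $r>0$ we have $b=0$ and $Pa=0$. Lemmas \ref{L:red}(4) and \ref{L:slice}(1) then give $a=0$. So the loop $z$ in \eqref{E:z} solves $F(z,\lambda)=0$. Its first Fourier coefficient $rv$ is nonzero, so $z$ is non-constant and has minimal period $2\pi$.

\emph{Step 2. The index at $r=0$.} The first component of $X_0$ is $\nabla h(x)$, which vanishes only at $x=0$. The second then vanishes only if $M_1(\lambda)v=0$. Thus
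\begin{equation}\label{E:zeros}
\text{every zero of $X_0$ has $x=0$ and $\lambda=\lambda_0$.}
\end{equation}
Replacing $\nabla^2H(z_0+x)$ by $\nabla^2H(z_0+sx)$, $0\le s\le1$, does not change the zeros. At $s=0$ we obtain the product of $\nabla h$ with the field of Lemma \ref{L:index} for $M=M_1$. Therefore
\[
\ind(X_0,U)=d\,\kappa\ne0 .
\]

\emph{Step 3. Continuation.} By \eqref{E:zeros} and compactness we can decrease $\delta$ so that no $X_r$ vanishes on $\partial U$. Let $K$ be the connected set given by Lemma \ref{L:cont}. The set of all $(x,v,\lambda,r)$ with $(x,[v],\lambda,r)\in K$ is connected too, because it is a circle bundle over $K$. Let $\cF$ be its image under the continuous map $(x,v,\lambda,r)\mapsto(z,\lambda)$ given by \eqref{E:z}. Step 1 proves (1).

On $K$ the amplitude $r$ takes every value in $(0,\delta]$. As $r\to0$, compactness and \eqref{E:zeros} give $x\to0$ and $\lambda\to\lambda_0$. Hence $z\to z_0$ in $\bE$, and so uniformly. Conversely, $r\le2\|z-z_0\|_\infty$. This proves (2).
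\end{proof}

\begin{Remark}
The assertion about minimal periods holds for all non-constant zeros of $F$ near $(z_0,\lambda_0)$, not only for those in $\cF$. By the uniqueness of $w$ each of them has the form \eqref{E:z}, and $u=0$ would make it constant.
\end{Remark}

\section{Global bifurcation}\label{S:glob}

Nothing in this section is used in the proof of Theorem \ref{T:main}. We assume \textbf{(A1)--(A5)}. Let $G=\Gamma\times S^1$, where $S^1$ acts by time shifts. Put $\cT=\Gamma(z_0)\times(0,\infty)$, and let $\cS$ be the closure of $F^{-1}(0)\setminus\cT$ in $\bE\times(0,\infty)$. For $\lambda_0\in\Lambda$ choose $0<\lambda_-<\lambda_0<\lambda_+$ with $[\lambda_-,\lambda_+]\cap\Lambda=\{\lambda_0\}$, and define the finite sum
\[
\kappa(\lambda_0)=\sum_{k\ge1}\big(m^+(M_k(\lambda_+))-m^+(M_k(\lambda_-))\big).
\]
Under \textbf{(A6)} and \textbf{(A7)} this is the nonzero number $\kappa$ of Section \ref{S:main}.

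\begin{Theorem}\label{T:glob}
If $\kappa(\lambda_0)\ne0$, then $(z_0,\lambda_0)\in\cS$. Its component $\cC$ in $\cS$ is unbounded or meets $\cT$ at a level $\lambda\ne\lambda_0$.
\end{Theorem}

We run Rabinowitz's argument \cite{R} on an orbit space, after the reduction of Amann and Zehnder \cite{AZ}. We use three standard facts.
\begin{itemize}
\item Orbit spaces of finite-dimensional orthogonal representations of compact Lie groups, and of their balls and spheres, are Euclidean neighborhood retracts \cite{tD}.
\item On such spaces there is a fixed point index \cite{D}. It is additive, multiplicative, commutative and homotopy invariant. For a self-map of a compact space it is the Lefschetz number, and for a map $\phi$ in $\bR^n$ it is the degree of $\mathrm{id}-\phi$.
\item A weighted projective space $S^{2k-1}/S^1$ has Euler characteristic $k$ \cite{K}.
\end{itemize}

Suppose for the moment that $\|\nabla^2H\|\le C$ everywhere. Fix a compact interval $\cI\subset(0,\infty)$ and an integer $n\ge C\max\cI$. Let $\bU$ be the sum of the modes $1,\dots,n$, and give $\bV=\bR^{2N}\oplus\bU$ the $L^2(dt/2\pi)$ product. Let $Q_n$ be the projection onto the modes $k>n$. For $v\in\bV$ and $\lambda\in\cI$, the equation $Q_nF(v+w,\lambda)=0$ for $w\in Q_nL^2$ reads
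\[
w=-\lambda(J\partial_t)^{-1}Q_n\nabla H(v+w).
\]
The right-hand side is a contraction with constant $\lambda C/(n+1)<1$. Its fixed point $w(v,\lambda)$ lies in $\bE$, is $G$-equivariant, and vanishes for constant $v$. It is Lipschitz in $v$ for the $L^2$ norm, and $C^1$ by the implicit function theorem. With $z=v+w(v,\lambda)$, the $G$-invariant function
\[
f_\lambda(v)=\frac1{2\pi}\int_0^{2\pi}\Big(\tfrac12J\dot z\cdot z+\lambda H(z)\Big)dt
\]
has gradient $\nabla f_\lambda(v)=F(z,\lambda)\in\bV$. This gradient has a Lipschitz constant $\ell$ independent of $\lambda\in\cI$. Fix $0<\epsilon<1/\ell$. By Taylor's formula,
\begin{equation}\label{E:desc}
\nabla f_\lambda(v)\cdot Y\ge|Y|^2>0\quad\Longrightarrow\quad f_\lambda(v-\epsilon Y)<f_\lambda(v).
\end{equation}
So the fixed points of
\[
\phi_\lambda:\bV/G\to\bV/G,\qquad \phi_\lambda[v]=[v-\epsilon\nabla f_\lambda(v)],
\]
correspond exactly to the $G$-orbits of zeros of $F(\cdot,\lambda)$.

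\begin{Lemma}\label{L:vertex}
Let $\lambda\in\cI\setminus\Lambda$. Then $(z_0,\lambda)\notin\cS$, and the fixed point $[z_0]$ of $\phi_\lambda$ has index
\[
\iota(\lambda)=d\Big(1-\sum_{k=1}^nm^-(M_k(\lambda))\Big).
\]
\end{Lemma}

\begin{proof}
Let $M=\bigoplus_{k\le n}M_k(\lambda)$ act on $\bU$. As in Lemma \ref{L:red}(1), the $\bU$-component of $\nabla f_{\lambda'}(y+u)$ is $Mu+o(|u|)$ as $(y,u,\lambda')\to(z_0,0,\lambda)$. Since $M$ is invertible, all solutions near $(z_0,\lambda)$ are constant, and they lie in $\cT$ by \textbf{(A3)}.

Split $u=u^++u^-\in\bU^+\oplus\bU^-$ according to the sign of the spectrum of $M$. Time shifts preserve $|u^+|$ and $|u^-|$. As $\epsilon\|M\|<1$, the map $\mathrm{id}-\epsilon M$ strictly contracts $\bU^+$ and strictly expands $\bU^-$. So it sends no nonzero vector to one of its time shifts.

By \textbf{(A2)} and the slice theorem \cite{tD}, the map $(x,[u])\mapsto[z_0+x+u]$ identifies $\bW\times(\bU/S^1)$ near $(0,[0])$ with $\bV/G$ near $[z_0]$. For $v=z_0+x+u$ consider the homotopy $[v]\mapsto[v-\epsilon Y_s]$, where
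\[
Y_s=(1-s)\nabla f_\lambda(v)+s\big(\lambda\nabla h(x)+Mu\big),\qquad 0\le s\le1 .
\]
We claim that $[z_0]$ is an isolated fixed point, uniformly in $s$.

For $u=0$ and small $x\ne0$ we have $\nabla f_\lambda(v)=\lambda\nabla H(v)$ and $PY_s=\lambda\nabla h(x)\ne0$, and \eqref{E:desc} applies to $Y_s$. Suppose next that $v-\epsilon Y_s=(\gamma,\theta)v$ along a sequence $v\to z_0$ with $u\ne0$. Then $\gamma\to e$ by \textbf{(A2)}. Divide the $\bU$-components by $|u|$ and pass to a convergent subsequence. In the limit $\mathrm{id}-\epsilon M$ sends a unit vector to one of its time shifts, which is impossible. The claim follows.

At $s=1$ we have the product of $x\mapsto x-\epsilon\lambda\nabla h(x)$, which has index $d$, and $[u]\mapsto[u-\epsilon Mu]$. The linear homotopy from the latter map to $[u]\mapsto[2u^-]$ fixes only $[0]$, again by comparison of $|u^\pm|$. By commutativity it remains to find the index of $[u]\mapsto[2u]$ at $[0]\in\bU^-/S^1$.

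Let $D$ be the closed ball of radius $2$ in $\bU^-$. The self-map of the contractible space $D/S^1$ induced by $u\mapsto2u/\max(1,|u|)$ has Lefschetz number $1$. Its fixed points are $[0]$ and the weighted projective space $\partial D/S^1$. Near $\partial D/S^1$ it is a retraction onto that set, which therefore contributes $\chi(\partial D/S^1)=\dim_\bC\bU^-$. So the index at $[0]$ is $1-\dim_\bC\bU^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:glob}]
Multiplying $H$ by a radial cut-off equal to $1$ on a large ball makes $\nabla^2H$ bounded, and does not change $F$ near a given bounded set of loops. Hence Lemma \ref{L:vertex} shows that $\cS\cap\cT\subset\Gamma(z_0)\times\Lambda$ for any $H$. Also, $\cS$ is locally compact by the Arzel\`a--Ascoli theorem.

Suppose the theorem fails. If $(z_0,\lambda_0)\notin\cS$, put $K=\emptyset$. Otherwise $\cC$ is bounded and meets $\cT$ only at the level $\lambda_0$. It contains no constant $z_1\notin\Gamma(z_0)$, for then it would contain $\{z_1\}\times(0,\infty)$. Its non-constant elements satisfy
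\[
\|\dot z\|_{L^2}\le\|\ddot z\|_{L^2}\le C'\lambda\|\dot z\|_{L^2}
\]
with a fixed $C'$, so $\lambda$ stays away from $0$ and $\cC$ is compact. Separation, applied in a compact neighborhood of $\cC$ in $\cS$, gives a compact, relatively open set $K\subset\cS$ that contains $\cC$ and meets $\cT$ only at the level $\lambda_0$. Replacing $K$ by $GK$, we make it $G$-invariant. In both cases the closed set $\cS\setminus K$ misses $\Gamma(z_0)\times[\lambda_-,\lambda_+]$.

Cut off $H$ without changing $F$ near $K\cup\cT$. Take $\cI$ with $\lambda_\pm$ and all levels of $K$ in its interior, and regard $K$ as a subset of $(\bV/G)\times\cI$. Over $\{\lambda\le\lambda_-\}$ and over $\{\lambda\ge\lambda_+\}$, the set $K$ is compact and open in the fixed point set of $(\phi_\lambda)$, and it is empty at the ends of $\cI$. So its slices at $\lambda_\pm$ have index $0$.

Over $[\lambda_-,\lambda_+]$, the union of $K$ and the segment $\{[z_0]\}\times[\lambda_-,\lambda_+]$ is compact and open in the fixed point set. So its slices at $\lambda_\pm$ have equal indices, which means $\iota(\lambda_-)=\iota(\lambda_+)$. But $M_k(\lambda)$ is invertible for $k>n$ and $\lambda\in\cI$, so Lemma \ref{L:vertex} gives $\iota(\lambda_+)-\iota(\lambda_-)=d\,\kappa(\lambda_0)\ne0$.
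\end{proof}

\section{Corollaries}\label{S:cor}

The consequences drawn in \cite[Section 5]{S} by verifying \textbf{(A1)--(A7)} follow from Theorem \ref{T:main} without change. We add the resonant version, which contains \cite[Theorem 1.1]{S}.

\begin{Theorem}
Assume \textbf{(A1)--(A3)} and \textbf{(A5)}. Suppose that $m^-(T_{1,\lambda}(A))$ jumps at some $\lambda>0$, which is the case if $m^+(A)>N$ or $m^-(A)>N$. Then a connected family of non-stationary periodic solutions of \eqref{HS} emanates from $z_0$. Its periods, not necessarily minimal, tend to $2\pi/\beta$ for some $\beta>0$ with $i\beta\in\sigma(JA)$.
\end{Theorem}

\begin{proof}
We have $m^\pm(M_1(\lambda))=N$ for small $\lambda$, and $m^\pm(M_1(\lambda))\ge m^\pm(A)$ for large $\lambda$. So either inequality forces a jump. Let $\lambda_0=1/\beta$ be the smallest point at which a jump occurs. Since $M_k(\lambda)=kM_1(\lambda/k)$, only $k=1$ contributes to $\kappa(\lambda_0)$, and Theorem \ref{T:glob} applies.

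Take a small closed neighborhood of $\Gamma(z_0)\times\{\lambda_0\}$. In it $\cS$ is compact and, by \textbf{(A3)} and Lemma \ref{L:vertex}, contains no constants outside $\Gamma(z_0)\times\{\lambda_0\}$. The set $\cC$ leaves this neighborhood. By separation, some compact connected set $\cC'\subset\cS$ in the neighborhood joins $(z_0,\lambda_0)$ to its boundary. By boundary bumping, a component of $\cC'\setminus\cT$ has a point $(\gamma z_0,\lambda_0)$ in its closure. Its image under $\gamma^{-1}$ is the required family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J. C. Alexander, J. A. Yorke, \emph{Global bifurcations of periodic orbits}, Amer. J. Math. 100 (1978), 263--292.

\bibitem{AZ} H. Amann, E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 539--603.

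\bibitem{CMY} S.-N. Chow, J. Mallet-Paret, J. A. Yorke, \emph{Global Hopf bifurcation from a multiple eigenvalue}, Nonlinear Anal. 2 (1978), 753--763.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DR} E. N. Dancer, S. Rybicki, \emph{A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions}, Differential Integral Equations 12 (1999), 147--160.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, Berlin, 1987.

\bibitem{D} A. Dold, \emph{Fixed point index and fixed point theorem for Euclidean neighborhood retracts}, Topology 4 (1965), 1--8.

\bibitem{FS} M. Field, J. W. Swift, \emph{Hopf bifurcation and the Hopf fibration}, Nonlinearity 7 (1994), 385--402.

\bibitem{FPS} M. Furi, M. P. Pera, M. Spadini, \emph{A set of axioms for the degree of a tangent vector field on differentiable manifolds}, Fixed Point Theory Appl. 2010, Article ID 845631.

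\bibitem{Gh} Z. Ghanem, \emph{The complex spectral flow: spectral conditions for two-parameter equivariant bifurcation guarantees}, arXiv:2606.05428.

\bibitem{GKS} A. Go{\l}\k{e}biewska, J. Kluczenko, P. Stefaniak, \emph{Bifurcations from degenerate orbits of solutions of nonlinear elliptic systems}, arXiv:2107.00408.

\bibitem{GRS} A. Go{\l}\k{e}biewska, S. Rybicki, P. Stefaniak, \emph{Periodic solutions of autonomous $S^1$-symmetric Newtonian systems}, arXiv:2510.16073.

\bibitem{I} J. Ize, \emph{Obstruction theory and multiparameter Hopf bifurcation}, Trans. Amer. Math. Soc. 289 (1985), 757--792.

\bibitem{K} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. 206 (1973), 243--248.

\bibitem{KPR} M. Kowalczyk, E. P\'erez-Chavela, S. Rybicki, \emph{Symmetric Liapunov center theorem for orbit with nontrivial isotropy group}, arXiv:1810.09293.

\bibitem{L} A. M. Lyapunov, \emph{Probl\`eme g\'en\'eral de la stabilit\'e du mouvement}, Ann. Fac. Sci. Toulouse (2) 9 (1907), 203--474.

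\bibitem{M} J. Moser, \emph{Periodic orbits near an equilibrium and a theorem by Alan Weinstein}, Comm. Pure Appl. Math. 29 (1976), 727--747.

\bibitem{N} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{PRS} E. P\'erez-Chavela, S. Rybicki, D. Strzelecki, \emph{Symmetric Liapunov center theorem}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1607.01143.

\bibitem{R} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{S} D. Strzelecki, \emph{Periodic solutions of symmetric Hamiltonian systems}, Arch. Ration. Mech. Anal. 237 (2020), 921--950; we refer to the corrected version, arXiv:1906.02463.

\bibitem{Sz} A. Szulkin, \emph{Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems}, Differential Integral Equations 7 (1994), 217--234.

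\bibitem{W} A. Weinstein, \emph{Normal modes for nonlinear Hamiltonian systems}, Invent. Math. 20 (1973), 47--57.

\end{thebibliography}

\end{document}
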